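\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\bA{\mathbf{A}}
\def\bG{\mathbf{G}}
\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\ovF{\overline{\F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Exp}{Exp}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\PGaL{\mathrm{P}\Gamma\mathrm{L}}

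\begin{document}

\title[Almost simple quotients and Frobenius twists]
{On almost simple quotients of finitely presented groups and equations with two Frobenius twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a finitely presented group maps onto $\PGaL_2(q)$ for some $q$. The same holds for the automorphism groups of the finite simple groups of any one Lie type other than the Suzuki and Ree types, for the almost simple groups of that type, and for all almost simple groups of Lie type up to a given rank. This contrasts with the theorem of Bridson, Evans, Liebeck and Segal that the existence of a simple quotient of a fixed untwisted type is decidable. The proof rests on the undecidability of systems of equations $Q(\mathbf x,\mathbf x^{p^a},\mathbf x^{p^b})=0$ over $\ovF_p$ with two unknown exponents $a$ and $b$.
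\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{Motivation}

Let $\cC$ be a class of finite groups. The {\it quotient problem} for $\cC$ asks for an algorithm that takes a finite presentation of a group $\Gamma$ and decides whether $\Gamma$ maps onto some member of $\cC$. Each single member can be tested by exhaustion, so the difficulty is to know when to stop.

Bridson and Wilton~\cite{BW}, building on work of Slobodskoi~\cite{Slo}, showed that the problem is unsolvable for the class of all nontrivial finite groups. In the other direction, Plesken and Fabia\'nska~\cite{PF} gave an algorithm that finds the quotients $\PSL_2(q)$ of a two-generator group for all $q$ at once. Jambor~\cite{Jam} treated the quotients $\PSL_2(q)$ and $\PGL_2(q)$ for any number of generators.

The most general results are due to Bridson, Evans, Liebeck and Segal~\cite{BELS}. They proved that there is no algorithm for a class of finite simple groups containing infinitely many alternating groups, or classical groups of unbounded dimension. They also proved that there is one for the simple groups of any fixed untwisted Lie type, and for those of any fixed Lie type if $\Gamma$ is perfect. In these results, undecidability comes from unbounded rank.

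Here we study the problem for {\it almost simple} groups, that is, groups $A$ with $T\le A\le \Aut(T)$ for a nonabelian finite simple group $T$, the {\it socle} of $A$. To our knowledge it has been open for every Lie type, including the groups between $\PSL_2(q)$ and $\PGaL_2(q)$. We show that bounding the rank no longer helps: the problem is already unsolvable in rank one.

The reason lies in the field automorphisms. Homomorphisms from $\Gamma$ to $\PGL_2(q)$ are given by polynomial equations over $\F_q$, and the theory of finite fields is decidable by a theorem of Ax~\cite{Ax}. Homomorphisms to $\PGaL_2(q)$ are given by equations that also involve unknown powers of the Frobenius map. The full first-order theory of such structures is known to be wild: Zou~\cite{Zou} proved that certain pseudofinite difference fields are undecidable, see also the introduction of~\cite{HHYZ}. However, the relations of a group supply only equations, with no universal quantifiers. Our main task is to show that equations suffice.

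We represent integers as exponents, as is customary for Hilbert's tenth problem in positive characteristic, see for example~\cite{Phe}. In a finite field an exponent is only a residue class, and the obstacle is to single out small representatives. We do this with a trace condition in a Kummer extension (Lemma~\ref{lem:power}). The resulting equations are then written as relations between root elements, in the spirit of the universality theorem of Kapovich and Millson~\cite{KM} and of the interpretation of rings in Chevalley groups~\cite{BMP}. A theorem of Borel and Tits~\cite{BT} excludes unintended homomorphisms.

\subsection{Notation, conventions and definitions}

Throughout the paper:
\begin{itemize}
\item[$\diamond$] $\N=\{0,1,2,\ldots\}$, and $\ovF_p$ is an algebraic closure of $\F_p$;
\item[$\diamond$] $G_\Phi$ is the adjoint Chevalley group with irreducible root system $\Phi$;
\item[$\diamond$] $\sX$ and $\sY$ are Lie types, twisted or not, such as $A_1$, $E_8$ or ${}^3D_4$;
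\item[$\diamond$] $\sX(q)$ is the finite simple group of type $\sX$ over $\F_q$, where $q$ ranges over the prime powers for which this group exists;
\item[$\diamond$] a nonabelian simple group is identified with its group of inner automorphisms.
\end{itemize}

If $\Phi$ is the root system underlying $\sX$, then $\sX(q)$ is a subgroup of $G_\Phi(\ovF_q)$ in the standard way. The {\it dimension} $\dim\sX$ and the {\it rank} of $\sX$ are those of $G_\Phi$.

\subsection{Equations with two Frobenius twists}

By a {\it difference system} we mean a finite set of polynomial equations, with integer coefficients, in the symbols
$$
X_i,\quad \sigma X_i,\quad \tau X_i,\qquad i=1,\ldots,n.
$$
A {\it solution} in a finite field $L$ consists of two automorphisms $\sigma,\tau$ of $L$ and a point $\mathbf x\in L^n$ that together satisfy the equations. Thus the automorphisms are among the unknowns. Since $\Aut(L)$ is cyclic, they commute.

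A difference system is {\it reduced} if it consists of conditions of the following five kinds:
\begin{equation}
\label{eq:reduced}
\begin{gathered}
X_i=1;\qquad X_i+X_j=X_k;\qquad X_iX_j=1\ \text{ and }\ X_i^2=X_k;\\
\sigma X_i=X_j;\qquad \tau X_i=X_j.
\end{gathered}
\end{equation}

\subsection{Main results}

We reduce Hilbert's tenth problem to the quotient problem, in a form that applies to many classes at once.

\begin{theorem}
\label{thm:main}
Let $\sX$ be a Lie type other than ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$. There is an algorithm which, given $P\in\Z[N_1,\ldots,N_m]$, produces a finite presentation of a group $\Gamma_P$ with the following properties.
\begin{itemize}
\item[(i)] If $P$ has a zero in $\N^m$, then $\Gamma_P$ maps onto $\Aut(\sX(q))$ for infinitely many $q$.
\item[(ii)] If $P$ has no zero in $\N^m$, then for every Lie type $\sY$ with $\dim\sY\le\dim\sX$ and every $q$, each homomorphism $\Gamma_P\to\Aut(\sY(q))$ has solvable image.
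\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:undec}
Let $\sX$ be as in Theorem~\ref{thm:main} and let $R\ge1$. The quotient problem is unsolvable for each of the following classes:
\begin{itemize}
\item[(a)] the groups $\Aut(\sX(q))$, for instance the groups $\PGaL_2(q)$, $q\ge4$;
\item[(b)] the almost simple groups with socle of type $\sX$;
\item[(c)] the almost simple groups with socle of Lie type of rank at most $R$.
\end{itemize}
For each of these classes it is also undecidable whether a finitely presented group maps onto infinitely many of its members.
\end{corollary}

\begin{remark}
It follows that the least $q\ge 4$ for which a group maps onto $\PGaL_2(q)$, when there is one, is not bounded by any computable function of the length of its presentation. There is no conflict with~\cite{BELS,Jam}: the subgroup that maps onto $\PSL_2(q)$ has finite index, but this index is not known in advance.
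\end{remark}

The arithmetic part of the proof gives a result of independent interest. We write $\mathbf x^{p^a}$ for the coordinatewise power.

\begin{theorem}
\label{thm:frob}
Let $p$ be a prime. There is no algorithm which, given polynomials $Q_1,\ldots,Q_e$ over $\F_p$ in $3n$ variables, decides whether
$$
Q_j\bigl(\mathbf x,\mathbf x^{p^a},\mathbf x^{p^b}\bigr)=0,\qquad j=1,\ldots,e,
$$
for some $\mathbf x\in\ovF_p^{\,n}$ and some integers $a,b\ge1$.
\end{theorem}

\begin{remark}
The number of exponents in Theorem~\ref{thm:frob} is optimal. A system $Q_j(\mathbf x,\mathbf x^{p^a})=0$ that is solvable for one $a$ is solvable for infinitely many. By a theorem of Hrushovski~\cite{Hru}, this happens exactly when the corresponding equations $Q_j(\mathbf x,\sigma\mathbf x)=0$ are solvable in some model of characteristic $p$ of the theory {\rm ACFA}, and that theory is decidable~\cite{CH}.
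\end{remark}

\section{Preliminaries}

\subsection{Averages in finite fields}

An element of the form $\sigma u-u$ has trace zero. In characteristic $p$ this may carry no information, since a further extension of degree $p$ makes all traces vanish. The only role of the second automorphism is to prevent this.

\begin{lemma}
\label{lem:average}
Let $\sigma,\tau$ be automorphisms of a finite field $L$ of characteristic $p$, and suppose that some $z\in L$ satisfies
\begin{equation}
\label{eq:z}
\sigma z=z,\qquad \tau z=z+1.
\end{equation}
Let $E$ be the fixed field of $\tau$. Then the order $\nu$ of $\sigma$ on $E$ is prime to $p$. Moreover, if
$$
\Av(g)=\frac1\nu\sum_{i=0}^{\nu-1}\sigma^i g,\qquad g\in E,
$$
then $\Av(g)=0$ if and only if $g=\sigma u-u$ for some $u\in E$.
\end{lemma}

\begin{proof}
The group $H=\langle\sigma,\tau\rangle$ is cyclic. By~\eqref{eq:z}, the map $h\mapsto hz-z$ is a homomorphism $H\to\F_p$ that sends $\tau$ to $1$. Its kernel is the unique subgroup of index $p$ in $H$, and it does not contain $\tau$. Hence $[H:\langle\tau\rangle]$ is prime to $p$. Since $\Gal(L/E)=\langle\tau\rangle$, this index equals $\nu$. The last assertion is the additive form of Hilbert's Theorem~90.
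\end{proof}

Let $E_0$ be the fixed field of $\sigma$ in $E$. The map $\Av$ is $E_0$-linear. The next lemma is the key step of the paper.

\begin{lemma}
\label{lem:power}
In the setting of Lemma~\ref{lem:average}, let $x,y\in E^*$ satisfy $\sigma x=\lambda x$ and $\sigma y=\mu y$, where $\lambda,\mu\in E_0$ and $\lambda$ has multiplicative order $\ell\ge2$. Then $x\ne1$, and
$$
\Av\left(\frac{1-y^{-1}}{1-x}\right)=0
$$
if and only if $y=x^n$ for an integer $n$ with $0\le n<\ell$.
\end{lemma}

\begin{proof}
We have $x\notin E_0$ and $x^\ell\in E_0$. All $\ell$-th roots of unity are powers of $\lambda$ and so lie in $E_0$. Therefore $x^\ell\ne1$, and
$$
\frac{1-y^{-1}}{1-x}=\frac1{1-x^\ell}\left(\sum_{j=0}^{\ell-1}x^j-\sum_{j=0}^{\ell-1}x^jy^{-1}\right).
$$
If $\sigma g=\gamma g$ with $\gamma\in E_0$, then $\Av(g)=\Av(\sigma g)=\gamma\Av(g)$. Thus $\Av(g)=0$ for $\gamma\neq1$, while $\Av(g)=g$ for $\gamma=1$.

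It follows that the first sum has average $1$. The second sum has average $0$ if $\mu$ is not a power of $\lambda$, and average $x^ny^{-1}$ if $\mu=\lambda^n$ with $0\le n<\ell$. Comparing the two gives the result.
\end{proof}

\subsection{Arithmetic on exponents}

We now turn a Diophantine equation into a difference system.

\begin{lemma}
\label{lem:system}
From $P\in\Z[N_1,\ldots,N_m]$ one can compute a difference system $\cD_P$ with the following properties.
\begin{itemize}
\item[(i)] If $\cD_P$ has a solution in a finite field, then $P$ has a zero in $\N^m$.
\item[(ii)] Suppose that $P$ has a zero in $\N^m$, and let $\ell$ be sufficiently large in terms of $P$. Let $k$ be a finite field of characteristic $p$ with an element of multiplicative order $\ell^2$, and let $L/k$ have degree $p\ell$. Then $\cD_P$ has a solution in $L$ with $\sigma,\tau\in\Gal(L/k)$.
\end{itemize}
\end{lemma}

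\begin{proof}
By moving negative terms to the other side and naming intermediate values, we replace $P=0$ by a system over $\N$, solvable exactly when $P=0$ is, whose equations have the forms
\begin{equation}
\label{eq:basic}
N_i=1,\qquad N_i+N_j=N_k,\qquad N_iN_j=N_k,
\end{equation}
with $1\le i,j,k\le M$.

We use two abbreviations. First, $\Pow(x,y)$ stands for the equations
$$
yy'=1,\quad \sigma y=\mu y,\quad\sigma\mu=\mu,\quad (1-x)(\sigma u-u)=1-y',
$$
where $y',\mu,u$ are new unknowns at each occurrence. Second, for a distinguished unknown $x$, we let $\Exp(b,y,d)$ stand for
$$
\sigma b=b,\quad \sigma d=d,\quad \Pow(x,y),\quad \Pow(bx,dy).
$$
The system $\cD_P$ has the unknowns $z,x,\lambda,c,c'$ and $y_i,d_i$, $0\le i\le M$, together with those hidden in the abbreviations. Its equations are:
\begin{itemize}
\item[(D1)] the equations~\eqref{eq:z}, and $\tau X=X$ for every unknown $X$ other than $z$;
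\item[(D2)] $\sigma x=\lambda x$, \ $\sigma\lambda=\lambda$ \ and \ $xc(\lambda-1)c'=1$;
\item[(D3)] $\Exp(c,y_i,d_i)$ for $0\le i\le M$;
\item[(D4)] $\sigma(xy_0)=xy_0$ \ and \ $cd_0=\lambda$;
\item[(D5)] for each equation in~\eqref{eq:basic}, according to its form,
$$
d_i=c,\qquad d_id_j=d_k,\qquad \Exp(d_i,y_j,d_k).
$$
\end{itemize}

Assume (D1) and (D2). Then Lemma~\ref{lem:average} applies, all unknowns other than $z$ lie in $E$, and $\lambda\in E_0^*$ has some order $\ell\ge2$. We claim that, for $b\in E_0^*$ and $y,d\in E$, the equations $\Exp(b,y,d)$ can be satisfied in $E$ if and only if
\begin{equation}
\label{eq:exp}
y=x^n\quad\text{and}\quad d=b^n\qquad\text{for some } 0\le n<\ell.
\end{equation}
Indeed, $\sigma(bx)=\lambda bx$. By Lemmas~\ref{lem:average} and~\ref{lem:power}, the two conditions $\Pow$ can be satisfied exactly when $y=x^n$ and $dy=(bx)^{n'}$ with $0\le n,n'<\ell$. In that case $\sigma d=\lambda^{n'-n}d$, so $\sigma d=d$ is equivalent to $n=n'$. This proves the claim.

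(i) Take a solution of $\cD_P$. By (D2) and (D3) we have $c\in E_0^*$, and~\eqref{eq:exp} gives $y_i=x^{n_i}$ and $d_i=c^{n_i}$ with $0\le n_i<\ell$. By (D4) we have $n_0=\ell-1$ and $c^\ell=\lambda$. If $c$ has order $e$, then $e/\gcd(e,\ell)=\ell$. Hence $\ell\mid e$, and so $e=\ell^2$.

Now (D5) and~\eqref{eq:exp} show that $n_1,\ldots,n_M$ satisfy~\eqref{eq:basic} modulo $\ell^2$. Both sides of each congruence lie in $[0,\ell^2)$, so the congruences are equalities.

(ii) Fix a solution $n_1,\ldots,n_M$ of~\eqref{eq:basic}, and let $\ell\ge2$ exceed every $n_i$. Let $c\in k^*$ have order $\ell^2$ and put $\lambda=c^\ell$. Note that $p\nmid\ell$. Choose $\sigma,\tau\in\Gal(L/k)$ of orders $\ell$ and $p$, respectively. Their fixed fields have degrees $p$ and $\ell$ over $k$, and $E_0=k$.

In the fixed field of $\sigma$ the element $1$ has trace $0$ over $k$, and in $E$ the element $\lambda$ has norm $1$ over $k$. Hilbert's Theorem~90 therefore gives $z$ satisfying~\eqref{eq:z} and $x\in E^*$ with $\sigma x=\lambda x$. Put $n_0=\ell-1$, $y_i=x^{n_i}$ and $d_i=c^{n_i}$. By~\eqref{eq:exp}, the remaining unknowns can be chosen in $E$ so that all the equations hold.
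\end{proof}

\begin{lemma}
\label{lem:reduced}
From a difference system one can compute a reduced one such that, for every finite field $L$ of characteristic at least $5$ and all $\sigma,\tau\in\Aut(L)$, either both systems are solvable with these $\sigma,\tau$ or neither is.
\end{lemma}

\begin{proof}
Naming intermediate values leaves only equations $X_i=1$, $X_i+X_j=X_k$, $X_iX_j=X_k$, $\sigma X_i=X_j$ and $\tau X_i=X_j$. Products reduce to squares, because $xy=z$ is equivalent to $(x+y)^2=x^2+y^2+2z$. Next, $y=x^2$ holds if and only if there is $a\in L$ such that $a$, $a+x$ and $a-x$ are nonzero and
$$
(a+x)^2+(a-x)^2=2a^2+2y.
$$
Here we use that $\#L>3$. Only squares of nonzero elements remain, and these are expressed by the third condition in~\eqref{eq:reduced}.
\end{proof}

\subsection{Groups of Lie type}
\label{sec:groups}

From now on $\sX$ is as in Theorem~\ref{thm:main}, with root system $\Phi$. Fix a prime $r\ge5$ larger than the index of the root lattice of $\Phi$ in the weight lattice, and a prime $p\equiv1\pmod r$. Let
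$$
k_\infty=\bigcup_{i,j\ge0}\F_{p^{r^ip^j}}\subset\ovF_p.
$$
This field contains all roots of unity of $r$-power order, and the degrees of its finite subfields are prime to $6$.

Let $\bG$ be the adjoint quasi-split group of type $\sX$ over $\F_p$. Over $\ovF_p$ we identify it with $G_\Phi$. Fix opposite Borel subgroups $\bT\bU$ and $\bT\bU^-$ defined over $\F_p$. For a field $k\subseteq k_\infty$, let $\bG(k)^+$ be the group generated by $\bU(k)$ and $\bU^-(k)$.

Let $\bA$ be the algebraic group of automorphisms of $\bG$. It is defined over $\F_p$ and has identity component $\bG$. Let $F$ be the $p$-power Frobenius map on $\ovF_p$-points, and put
$$
\cA=\{\theta F^a\mid \theta\in\bA(\ovF_p),\ a\in\Z\}.
$$
This is a group of automorphisms of the abstract group $\bG(\ovF_p)$.

The following facts are contained in Steinberg's description of the automorphisms of finite groups of Lie type, see~\cite{St} or~\cite[Sections~2.2 and~2.5]{GLS}.

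\begin{lemma}
\label{lem:aut}
\begin{itemize}
\item[(i)] For every finite simple group $T$ of Lie type, the group $\Aut(T)/T$ is solvable.
\item[(ii)] If $\sY$ has root system $\Phi$ and $q$ is a power of $p$, then every automorphism of $\sY(q)\subset\bG(\ovF_p)$ is the restriction of an element of $\cA$.
\item[(iii)] If $L\subset k_\infty$ has $q$ elements, then $\bG(L)^+$ is the simple group $\sX(q)$, and its automorphism group is $\bA(L)\rtimes\Gal(L/\F_p)$.
\end{itemize}
\end{lemma}

To compare (iii) with the usual statement for a type twisted by a symmetry of order $t\in\{2,3\}$, write $q=p^f$. The field automorphisms then form a cyclic group of order $tf$. Since $\gcd(t,f)=1$, it is the product of $\Gal(L/\F_p)$ and a subgroup of $\bA(L)$ of order $t$.

Let $\alpha$ be the highest root. It is fixed by the Galois action, so the root groups $U_\alpha$ and $U_{-\alpha}$ generate a subgroup of type $A_1$ defined over $\F_p$. Hence there is an $\F_p$-homomorphism $\jmath:\SL_2\to\bG$, with kernel contained in $\{\pm1\}$, such that
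$$
u(x)=\jmath\begin{pmatrix}1&x\\0&1\end{pmatrix}\qquad\text{and}\qquad
v(x)=\jmath\begin{pmatrix}1&0\\-x&1\end{pmatrix}
$$
are isomorphisms from the additive group onto $U_\alpha$ and $U_{-\alpha}$. We also put
$$
h(x)=\jmath\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\qquad
w=\jmath\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Thus $h$ is the coroot of $\alpha$, and
\begin{equation}
\label{eq:sl2}
\begin{gathered}
v(x)=wu(x)w^{-1},\qquad h(x)u(y)h(x)^{-1}=u(x^2y),\\
h(x)=u(x)v(x^{-1})u(x)w^{-1}.
\end{gathered}
\end{equation}

The next lemma describes the field $\ovF_p$ by relations in the group.

\begin{lemma}
\label{lem:root}
\begin{itemize}
\item[(i)] There is a finite field $k_0\subset k_\infty$ such that the centraliser of $\bU(k_0)$ in $\bG(\ovF_p)$ is $U_\alpha(\ovF_p)$.
\item[(ii)] Let $x,y,z\in\ovF_p$ and $g=v(y)u(x)$. Then $gv(1)g^{-1}=u(z)$ if and only if $xy=1$ and $x^2=z$.
\end{itemize}
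\end{lemma}

\begin{proof}
(i) An element centralising $\bU$ lies in its normaliser $\bT\bU$ and acts trivially on $\bU/[\bU,\bU]$. Every simple root is then trivial on its component in $\bT$, so this component is $1$, as $\bG$ is adjoint. Thus the centraliser of $\bU$ is the centre of $\bU$, which is $U_\alpha$ because $p\ge5$.

The variety $\bU$ is an affine space over $\F_p$, so $\bU(k_\infty)$ is Zariski dense in it and has the same centraliser. As $k$ runs through an increasing chain of finite fields with union $k_\infty$, the centralisers of the groups $\bU(k)$ form a decreasing chain of closed sets. This chain stabilises, which gives $k_0$.

(ii) With $e=1-xy$, a direct computation gives
$$
gv(1)g^{-1}=\jmath\begin{pmatrix}1-xe&x^2\\-e^2&1+xe\end{pmatrix}.
$$
If this equals $u(z)$, then the lower left entry forces $e=0$, and then $z=x^2$. The converse is clear.
\end{proof}

We fix such a field $k_0$ and write $S_0=\bG(k_0)^+$.

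\subsection{Rigidity of a finite subgroup}

We need the following case of the theorem of Borel and Tits~\cite[Th\'eor\`eme~8.1]{BT}.

\begin{lemma}
\label{lem:BT}
Let $H$ be an adjoint simple algebraic group over an algebraically closed field $K$, and let $\rho:\bG(k_\infty)^+\to H(K)$ be a homomorphism with Zariski dense image. Then there are a field embedding $\iota:k_\infty\to K$ and an isomorphism of algebraic groups $\beta:\bG_K\to H$ such that $\rho=\beta\circ\iota$.
\end{lemma}

In~\cite{BT} the map $\beta$ is a special isogeny. In characteristic at least $5$ such an isogeny is central, and so it is an isomorphism when its source is adjoint. By compactness, Lemma~\ref{lem:BT} has a finite version.

\begin{lemma}
\label{lem:rigid}
There is a finite field $k_1$, with $k_0\subseteq k_1\subset k_\infty$, having the following property. Let $p'$ be a prime, let $\Psi$ be an irreducible root system with $\dim G_\Psi\le\dim G_\Phi$, and let
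$$
\rho:\bG(k_1)^+\to G_\Psi(\ovF_{p'})
$$
be a nontrivial homomorphism. Then $p'=p$, $\Psi=\Phi$, and $\rho$ agrees on $S_0$ with an element of $\cA$.
\end{lemma}

\begin{proof}
Suppose not. Take an increasing chain of finite fields $k^{(j)}\supseteq k_0$ with union $k_\infty$, and nontrivial homomorphisms
$$
\rho_j:\bG(k^{(j)})^+\to G_{\Psi}(\ovF_{p_j})
$$
for which the conclusion fails. There are only finitely many possible root systems, so after passing to a subsequence $\Psi$ does not depend on $j$. Each $\rho_j$ is injective, because its source is simple.

Let $K$ be a nonprincipal ultraproduct of the fields $\ovF_{p_j}$. It is algebraically closed, and the $\rho_j$ induce an injective homomorphism
$$
\rho:\Lambda=\bG(k_\infty)^+=\bigcup_j\bG(k^{(j)})^+\longrightarrow G_\Psi(K).
$$
The group $\Lambda$ is infinite and simple. Hence the Zariski closure of $\rho(\Lambda)$ is connected and not solvable, and so it has an adjoint simple quotient $H$. Lemma~\ref{lem:BT} gives $\dim H=\dim G_\Phi\ge\dim G_\Psi$. Therefore $\rho(\Lambda)$ is dense in $G_\Psi$.

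Now apply Lemma~\ref{lem:BT} to $\rho$ itself. It shows that $K$ has characteristic $p$, that $\Psi=\Phi$, and that $\rho=\beta\circ\iota$ with $\beta\in\bA(K)$. In particular, $p_j=p$ for almost all $j$ in the sense of the ultrafilter, and $\beta$ is represented by elements $\beta_j\in\bA(\ovF_p)$. On the finite field $k_0$ the embedding $\iota$ is a power $F^a$ of the Frobenius map. As $S_0$ is finite, $\rho_j$ agrees with $\beta_jF^a$ on $S_0$ for almost all $j$. This contradicts the choice of the $\rho_j$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rigid} is not effective. This does not matter, since $k_1$ depends only on $\sX$ and can be built into the algorithm. For $\sX=A_1$, Dickson's classification of the finite subgroups of $\PGL_2$ allows one to take $r=5$, $p=11$ and $k_0=k_1=\F_{11}$.
\end{remark}

\subsection{Generation of the automorphism group}

The last lemma shows that the homomorphisms we construct are surjective.

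\begin{lemma}
\label{lem:generate}
For every finite field $L\subset k_\infty$, the group $\bA(L)$ is generated by $\bA(F_p)$ and $h(L^*)$, where $F_p=\F_p$ is the prime field of $L$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup that they generate, and let $f=[L:\F_p]$.

We first show that $H\supseteq\bG(L)^+$, using the standard properties of relative roots from~\cite[Section~21]{Bor}. Let $\bS$ be the maximal $\F_p$-split subtorus of $\bT$. It remains maximal split over $L$, because $\gcd(f,6)=1$. Let $a$ be a root of $\bS$, with root group $U_a$. The quotient $V_a=U_a/U_{2a}$, where $U_{2a}=1$ if $2a$ is not a root, is a vector group over $\F_p$ on which $\bS$ acts by the scalar $a$. The map $U_a\to V_a$ is surjective on points over any finite field.

The cocharacter $h$ takes values in $\bS$. Since $\alpha$ is long, the pairing of $h$ with any root lies in $\{0,\pm1,\pm2\}$. The relative Weyl group acts irreducibly on $X_*(\bS)\otimes\Q$ and is represented in $\bG(\F_p)$. Hence some $\bG(\F_p)$-conjugate of $h$ is a cocharacter of $\bS$ whose pairing with $a$ is $\pm1$ or $\pm2$.

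It follows that the image of $H\cap U_a(L)$ in $V_a(L)=V_a(\F_p)\otimes L$ is a subgroup which contains $V_a(\F_p)$ and is stable under multiplication by squares. Every element of $L$ is a sum of two squares, so this image is all of $V_a(L)$. Applying this to $2a$, if it is a root, and then to $a$, we obtain $U_a(L)\subseteq H$. These groups generate $\bG(L)^+$.

Next, let $Z$ be the kernel of the simply connected cover of $\bG$. For a finite field $k\subset k_\infty$, the group $\bG(k)^+$ is the image of the $k$-points of this cover. Lang's theorem then gives
$$
\bG(k)/\bG(k)^+\cong H^1(k,Z),
$$
compatibly with extensions of $k$. The right-hand side is isomorphic to the group of coinvariants of the Frobenius map of $k$ on $Z(\ovF_p)$.

By the choice of $r$ and $p$, the degree $f$ is prime to the orders of $Z(\ovF_p)$ and of its automorphism group. Thus $F$ and $F^f$ have the same coinvariants, so $H^1(\F_p,Z)$ and $H^1(L,Z)$ have the same order. The restriction map between them is injective, since following it by corestriction gives multiplication by $f$. Hence it is bijective, and
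$$
\bG(L)=\bG(L)^+\bG(\F_p)\subseteq H.
$$

Finally, $\bA$ is the semidirect product of $\bG$ and the finite group of pinned automorphisms. These are all defined over $\F_{p^6}$, so those defined over $L$ are defined over $\F_p$. Therefore $H=\bA(L)$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the notation of Section~\ref{sec:groups}, take $k_1$ from Lemma~\ref{lem:rigid}, and put
$$
S=\bG(k_1)^+,\qquad \widehat S=\bA(k_1).
$$
These finite groups do not depend on $P$. By Lemma~\ref{lem:aut}, $S$ is a simple normal subgroup of $\widehat S$ with solvable quotient. The elements $u(1)$, $v(1)$, $h(2)$ and $w$ lie in $S_0\subseteq S$.

Apply Lemma~\ref{lem:reduced} to the system $\cD_P$ of Lemma~\ref{lem:system}. To the result add three new unknowns, say $X_1,X_2,X_3$, subject only to the condition $X_1X_2=1$, $X_1^2=X_3$. Call this reduced system $\cD$, and let $X_1,\ldots,X_n$ be all its unknowns.

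The generators of $\Gamma_P$ are the elements of $\widehat S$ and the letters $u_1,\ldots,u_n$, $s$, $t$, $\phi$. The relations are:
\begin{itemize}
\item[(R1)] the multiplication table of $\widehat S$;
\item[(R2)] $s$, $t$ and $\phi$ commute with each other, $s$ and $t$ commute with $\widehat S$, and $\phi g\phi^{-1}=F(g)$ for $g\in\widehat S$;
\item[(R3)] each $u_i$ commutes with $\bU(k_0)$ and satisfies
$$
u_i^p=1,\qquad h(2)u_ih(2)^{-1}=u_i^4;
$$
\item[(R4)] for each condition of $\cD$, according to its kind in~\eqref{eq:reduced},
\begin{gather*}
u_i=u(1);\qquad u_iu_j=u_k;\\
(wu_jw^{-1}u_i)\,v(1)\,(wu_jw^{-1}u_i)^{-1}=u_k;\\
su_is^{-1}=u_j;\qquad tu_it^{-1}=u_j.
\end{gather*}
\end{itemize}
This presentation is finite and can be computed from $P$.

\smallskip
{\it Proof of (i).} Suppose that $P$ has a zero in $\N^m$. Let $\ell$ be a sufficiently large power of $r$, let $k$ be obtained from $k_1$ by adjoining the $\ell^2$-th roots of unity, and let $L/k$ have degree $p\ell$. Then $L\subset k_\infty$. By Lemmas~\ref{lem:system}~(ii) and~\ref{lem:reduced}, the system $\cD$ has a solution $(x_1,\ldots,x_n)$ in $L$ with $\sigma,\tau\in\Gal(L/k)$. We are free to take for $x_1$ a generator of $L^*$.

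With $q=\#L$, define
$$
\rho:\Gamma_P\to\bA(L)\rtimes\Gal(L/\F_p)=\Aut(\sX(q))
$$
to be the inclusion on $\widehat S$, and by
$$
u_i\mapsto u(x_i),\qquad s\mapsto\sigma,\qquad t\mapsto\tau,\qquad\phi\mapsto F.
$$
The relations (R1) and (R2) hold because $\sigma$ and $\tau$ fix $k_1$ pointwise. The relations (R3) and (R4) hold by~\eqref{eq:sl2} and Lemma~\ref{lem:root}. Thus $\rho$ is a homomorphism.

Its image contains $w$, $u(x_1)$ and $u(x_2)=u(x_1^{-1})$. By~\eqref{eq:sl2} it contains $h(x_1)$, and hence $h(L^*)$. It also contains $\bA(\F_p)$ and the generator $F$ of $\Gal(L/\F_p)$. By Lemma~\ref{lem:generate}, $\rho$ is surjective. Letting $\ell\to\infty$ gives infinitely many $q$.

\smallskip
{\it Proof of (ii).} Let $T=\sY(q)$ with $\dim\sY\le\dim\sX$, and suppose that $\rho:\Gamma_P\to\Aut(T)$ has nonsolvable image. We show that $P$ has a zero in $\N^m$.

Let $\Delta$ be the normal closure of the image of $S$ in $\Gamma_P$. Modulo $\Delta$, the relations (R3) give $u_i^3=u_i^p=1$, so $u_i\in\Delta$. By (R2), the group $\Gamma_P/\Delta$ is then a quotient of $(\widehat S/S)\rtimes\Z^3$, which is solvable. Hence $\rho$ is nontrivial on $S$.

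Since $S$ is perfect, Lemma~\ref{lem:aut}~(i) gives $\rho(S)\subseteq T$. As $T$ is normal in $\Aut(T)$, we obtain $\rho(\Delta)\subseteq T$. In particular, $\rho(u_i)\in T$ for all $i$.

By Lemma~\ref{lem:rigid}, $q$ is a power of $p$, the type $\sY$ has root system $\Phi$, and $\rho$ agrees on $S_0$ with some $\psi_0\in\cA$. We replace the embedding $T\subset\bG(\ovF_p)$ by its composite with $\psi_0^{-1}$. Then $\rho$ is the identity on $S_0$. Because $\cA$ is a group, it remains true that every automorphism of $T$ extends to an element of $\cA$, as in Lemma~\ref{lem:aut}~(ii).

By (R3), the element $\rho(u_i)\in\bG(\ovF_p)$ centralises $\bU(k_0)$. Lemma~\ref{lem:root}~(i) shows that
$$
\rho(u_i)=u(x_i)\qquad\text{with } x_i\in\ovF_p.
$$

Extend $\rho(s)$ to an element $\psi=\theta F^a$ of $\cA$. By (R2), $\psi$ fixes $S_0$ pointwise, so it preserves the centraliser $U_\alpha(\ovF_p)$ of $\bU(k_0)$. Since $F(u(x))=u(x^p)$, the algebraic automorphism $\theta$ also preserves $U_\alpha$. Every algebraic automorphism of the additive group is a scaling, so $\theta(u(x))=u(\gamma x)$ for some $\gamma\in\ovF_p^{\,*}$. As $\psi$ fixes $u(1)$, we have $\gamma=1$. Therefore
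$$
\psi(u(x))=u(x^{p^a}),\qquad x\in\ovF_p.
$$
In the same way, $\rho(t)$ extends to an automorphism that sends $u(x)$ to $u(x^{p^b})$ for some $b\in\Z$.

Let $L=\F_p(x_1,\ldots,x_n)$, and let $\sigma$ and $\tau$ be the automorphisms $x\mapsto x^{p^a}$ and $x\mapsto x^{p^b}$ of $L$. By Lemma~\ref{lem:root}~(ii), the relations (R4) say exactly that $\sigma$, $\tau$ and $(x_1,\ldots,x_n)$ form a solution of $\cD$. Lemmas~\ref{lem:reduced} and~\ref{lem:system}~(i) now give a zero of $P$ in $\N^m$. \qed

\subsection{Proof of Corollary~\ref{cor:undec}}

In case (c), take for $\sX$ an untwisted type of largest dimension among those of rank at most $R$. In all three cases the class contains every group $\Aut(\sX(q))$, and each of its members is a nonsolvable subgroup of some $\Aut(\sY(q))$ with $\dim\sY\le\dim\sX$.

By Theorem~\ref{thm:main}, the group $\Gamma_P$ maps onto infinitely many members of the class if $P$ has a zero in $\N^m$, and onto none otherwise. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}, no algorithm decides which case occurs. \qed

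\subsection{Proof of Theorem~\ref{thm:frob}}

Here $p$ is an arbitrary prime. Every point of $\ovF_p^{\,n}$ is defined over a finite field, and the automorphisms of such a field are the maps $x\mapsto x^{p^a}$ with $a\ge1$. An algorithm as in the statement would therefore decide whether $\cD_P$ has a solution in a finite field of characteristic $p$.

By Lemma~\ref{lem:system}, applied with a large $\ell$ prime to $p$, such a solution exists exactly when $P$ has a zero in $\N^m$. This again contradicts~\cite{Mat}. \qed

\section{Final comments and questions}

An almost simple quotient of Lie type of a perfect group is simple, so for perfect groups the problem for a fixed type is decidable by~\cite{BELS}. A very small abelianisation is enough to change this. Omit the generator $\phi$ from $\Gamma_P$ and add the relation $t^p=1$. The proof of Theorem~\ref{thm:main}~(ii) is unaffected. The automorphism $\tau$ constructed in Lemma~\ref{lem:system} has order $p$, so the proof of~(i) still yields an almost simple quotient with socle $\sX(q)$. Hence cases (b) and (c) of Corollary~\ref{cor:undec} remain undecidable for groups with first Betti number one.

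We have not treated the class of almost simple groups of a single Suzuki or Ree type. Our argument needs characteristic at least $5$, both in Lemma~\ref{lem:BT} and in the translation of equations into relations. We expect the same answer for these three types.

Finally, the groups $\Gamma_P$ are built around a large finite subgroup, and the method says nothing about groups of geometric origin.

\begin{problem}
Is there an algorithm that decides whether the fundamental group of a given closed hyperbolic $3$-manifold maps onto $\PGaL_2(q)$ for some $q\ge4$?
\end{problem}

\end{document}
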